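\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremAlpha}{Theorem}
\renewcommand{\thetheoremAlpha}{\Alph{theoremAlpha}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\DeclareMathOperator{\RE}{Re}

\title[The logarithmic term of the Bergman kernel]
{The logarithmic term of the Bergman kernel on ellipsoids and other algebraic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

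\begin{document}
\begin{abstract}
Let $P$ be a holomorphic polynomial on $\CC^n$, $n\geq3$, and let $\Omega$ be a bounded component of $\{|z|^2+2\RE P<0\}$ with smooth boundary. We show that the Bergman kernel of $\Omega$ has a logarithmic singularity unless $\Omega$ is a ball. This proves Ramadanov's conjecture for these domains, and in particular for all real ellipsoids, where it was known only near the ball. The main step is a general obstruction: the logarithmic term cannot vanish if the two Gauss maps of the complexified boundary have a common finite branch point. The obstruction also applies to the sections of the ball by smooth projective hypersurfaces of degree at least three.
\end{abstract}

\maketitle

\section*{Introduction}
In \cite{Fe74} Fefferman determined the boundary singularity of the Bergman kernel of a smoothly bounded strongly pseudoconvex domain $\Omega=\{r>0\}\subseteq\CC^n$. On the diagonal,
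\begin{align}\label{eq:Fefferman}
	K=\varphi\,r^{-n-1}+\psi\log r,\qquad \varphi,\psi\in C^\infty(\overline\Omega).
\end{align}
The Taylor series of $\psi$ at a boundary point depends only on the germ of the boundary, so it is defined for every strongly pseudoconvex hypersurface. The hypersurface is called \emph{logarithmically flat} if this series vanishes at each of its points. Ramadanov \cite{Ra81} conjectured that, up to biholomorphism, the ball is the only domain with logarithmically flat boundary. For $n\geq3$ the first test case is that of the real ellipsoids
\[
	\sum_{j=1}^n\bigl(|z_j|^2+a_j\RE z_j^2\bigr)<1,\qquad 0\leq a_j<1.
\]
Hirachi \cite{Hi93} confirmed the conjecture for sufficiently small $a_j$ by computing the second variation of the kernel at the ball. We remove the smallness assumption, and we allow a polynomial of any degree in place of $\sum a_jz_j^2$.

\begin{theoremAlpha}\label{thm:A}
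	Let $n\geq3$, let $P$ be a holomorphic polynomial on $\CC^n$, and put $\rho=|z|^2+2\RE P$. Let $\Omega$ be a bounded connected component of $\{\rho<0\}$ with $d\rho\neq0$ on $\partial\Omega$. The following are equivalent.
	\begin{enumerate}
		\item Some non-empty open subset of $\partial\Omega$ is logarithmically flat.
		\item The Bergman kernel of $\Omega$ is an algebraic function.
		\item The degree of $P$ is at most one, so that $\Omega$ is a Euclidean ball.
	\end{enumerate}
\end{theoremAlpha}

We do not compute $\psi$ at any boundary point. Instead, we continue it along the complexification of the boundary and examine it near points where the Levi form degenerates. Let $X$ be a complex manifold of dimension $n\geq2$, let $\overline X$ be its conjugate, and let $M\subseteq X$ be a real-analytic hypersurface. By a \emph{complexification} of $M$ we mean an irreducible complex hypersurface $\sM$ in an open subset of $X\times\overline X$ which contains $\{(z,\bar z)\,|\,z\in M\}$. If $r(x,y)$ is a reduced local equation of $\sM$, its two \emph{Gauss maps} are
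\begin{align}\label{eq:Gauss}
	\gamma_1(x,y)=(x,[\partial_xr]),\qquad \gamma_2(x,y)=(y,[\partial_yr]).
\end{align}
They are defined where $\partial_xr\neq0$ and $\partial_yr\neq0$, and they take values in the projectivized cotangent bundles of $X$ and $\overline X$. A point of $\sM$ is called a \emph{finite branch point} if both maps are defined there, if the point is isolated in its fiber under each of them, and if they are not local biholomorphisms at this point.

\begin{theoremAlpha}\label{thm:B}
	Let $M$ be a strongly pseudoconvex real-analytic hypersurface. If a complexification of $M$ has a finite branch point, then no non-empty open subset of $M$ is logarithmically flat.
\end{theoremAlpha}

The criterion is not restricted to domains in $\CC^n$. The following application covers, for example, the Milnor fibers of homogeneous isolated hypersurface singularities of degree at least three.

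\begin{theoremAlpha}\label{thm:C}
	Let $X\subseteq\PP^{n+1}$ be a smooth hypersurface of degree $d\geq3$, with $n\geq3$, and let $M$ be the set of points at which $X$ meets the unit sphere of $\CC^{n+1}$ transversally. Then no non-empty open subset of $M$ is logarithmically flat.
\end{theoremAlpha}

These results do not settle Ramadanov's conjecture for general domains. They do not even cover all algebraic boundaries, since Theorem~\ref{thm:B} gives no information when the divisors of Levi degenerate points are contracted by one of the Gauss maps, see Remark~\ref{rmk:onesided}.\\

For $n=2$, logarithmically flat hypersurfaces are locally spherical. This is due to Burns and Graham \cite{Gr87} and to Boutet de Monvel \cite{BM88}. No such local statement holds for $n\geq3$, since Engli\v{s} and Zhang \cite{EZ10} showed that circle bundles over compact Hermitian symmetric spaces are logarithmically flat. The positive results in higher dimensions that we know of either use a continuous symmetry or are perturbative. Besides Hirachi's theorem, they include the local rigidity theorems for circle bundles of Lu and Tian \cite{LT04} and of Loi, Palmieri and Zuddas \cite{LPZ26} for the Szeg\H{o} kernel, and of Lu and Shi \cite{LS26} for the Bergman kernel. Algebraicity of the Bergman kernel was related to the logarithmic term by Ebenfelt, Xiao and Xu \cite{EXX20}, who used it to characterize finite ball quotients in dimension two.

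The maps \eqref{eq:Gauss} come from Webster's reflection principle \cite{We78}, and their two-sheeted structure for ellipsoids is studied in \cite{We98}. Our other tools are Kashiwara's microlocal equations for the Bergman kernel \cite{Ka77}, a weighted scaling of the kind used at points of Levi corank one by Bedford and Pinchuk \cite{BP91}, and a theorem of Harris and Sibuya \cite{HS85} on linear differential equations.\\

The article is organized as follows. In Section~\ref{sec:flatness} we extend logarithmic flatness to complex hypersurfaces in a product, and show that it is an analytic condition in holomorphic families. In Section~\ref{sec:branch} we scale at a finite branch point. The limit is one of a sequence of explicit models, and we show that flatness of a model would produce a solution of a higher Airy equation with rational logarithmic derivative. This is impossible, and Theorem~\ref{thm:B} follows. In Section~\ref{sec:algebraic} we find the branch points needed for Theorems~\ref{thm:A} and~\ref{thm:C}.

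\section{Logarithmic flatness of complex hypersurfaces}\label{sec:flatness}
\subsection{The Levi determinant}
Let $n\geq2$, and let $r(x,y)$ be a holomorphic germ at a point of $\CC^n\times\CC^n$, vanishing at that point. Two germs are called \emph{equivalent} if they are related by
\begin{align}\label{eq:equivalence}
	\tilde r(x,y)=e(x,y)\,r(f(x),g(y)),
\end{align}
where $e$ is a unit and $f$, $g$ are germs of biholomorphisms. We do not require $g$ to be the conjugate of $f$. The \emph{Levi determinant} is the function
\[
	J[r]:=\det\begin{pmatrix}0&\partial_{y_k}r\\ \partial_{x_j}r&\partial_{x_j}\partial_{y_k}r\end{pmatrix}
\]
on $\{r=0\}$. Under \eqref{eq:equivalence} it is pulled back and multiplied by $e^{n+1}\det f'\det g'$. A germ is \emph{non-degenerate} if $J[r]\neq0$ at its base point.

Suppose that $\partial_xr\neq0$ and $\partial_yr\neq0$. The kernel of $d\gamma_1$ consists of the vectors $(0,w)$ with $\partial_yr\cdot w=0$ and $(\partial_x\partial_yr)\,w\in\CC\,\partial_xr$, and the kernel of $d\gamma_2$ is described symmetrically. Hence each Gauss map is a local biholomorphism exactly where $J[r]\neq0$.

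Write $x=(x',x_n)$ and $y=(y',y_n)$. Give $x',y'$ weight $\frac12$ and $x_n,y_n$ weight $1$. A germ at the origin is called \emph{normalized} if
\begin{align}\label{eq:normalized}
	r=x_n+y_n-x'\cdot y'+(\text{terms of weight}>1).
\end{align}
Every non-degenerate germ is equivalent to a normalized one. Indeed, affine changes of $x$ and of $y$ make the linear part equal to $x_n+y_n$. The quadratic terms in $x'$ alone and in $y'$ alone can be absorbed into $x_n$ and $y_n$. The remaining terms of weight one form a non-degenerate bilinear form in $(x',y')$, and a linear change of $y'$ gives \eqref{eq:normalized}. If the germ and its base point depend holomorphically on parameters, then locally these steps can be carried out holomorphically in the parameters.

\subsection{Polarization of the logarithmic term}
A normalized germ is \emph{real} if $r(z,\bar z)$ is real valued. In this case $\{r(z,\bar z)>0\}$ is strongly pseudoconvex at the origin. We denote by $\psi[r]\in\CC[[x,y]]$ the Taylor series of the coefficient $\psi$ in \eqref{eq:Fefferman}, with $(x,y)$ written for $(z,\bar z)$. We use two standard facts, see \cite{Fe79,BM86,HK97}.
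\begin{itemize}
	\item[(F1)] Each coefficient of $\psi[r]$ is a universal polynomial in finitely many Taylor coefficients of $r$.
	\item[(F2)] If two real normalized germs are related by \eqref{eq:equivalence} with $e$ real and $g=\bar f$, then
	\begin{align}\label{eq:transformation}
		\psi[\tilde r](x,y)=\psi[r](f(x),g(y))\,\det f'(x)\,\det g'(y).
	\end{align}
\end{itemize}
Here and below, a bar over a power series denotes conjugation of its coefficients. The polynomials in (F1) define $\psi[r]$ for every normalized germ, whether it is real or not.

\begin{proposition}\label{prop:polarization}
	Formula \eqref{eq:transformation} holds for any two normalized germs related by \eqref{eq:equivalence}.
\end{proposition}
\begin{proof}
Comparing terms of weight at most one, we see that a triple $(e,f,g)$ takes a normalized germ to a normalized germ if and only if
\[
	e(0)=\lambda^{-1},\quad f=(Ax',\lambda x_n)+\cdots,\quad g=(\lambda(A^t)^{-1}y',\lambda y_n)+\cdots
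\]
for some $\lambda\in\CC^*$ and $A\in GL_{n-1}(\CC)$. The dots stand for arbitrary terms of higher weight in each component. The jets of a fixed order of the quadruples $(r,e,f,g)$ therefore form a connected complex manifold, namely the product of $\CC^*\times GL_{n-1}(\CC)$ with an affine space. By (F1), each coefficient of the difference of the two sides of \eqref{eq:transformation} is a holomorphic function on such a manifold. By (F2), it vanishes on the real quadruples. These are the fixed points of an antiholomorphic involution, so they form a non-empty maximal totally real submanifold. Hence the function vanishes identically.
\end{proof}

We call a non-degenerate germ \emph{flat} if it is equivalent to a normalized germ $r$ with $\psi[r]=0$. By Proposition~\ref{prop:polarization}, the choice of $r$ does not matter.

\begin{corollary}\label{cor:families}
	In a holomorphic family of non-degenerate germs, the parameters of the flat members form a closed analytic subset.
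\end{corollary}
\begin{proof}
Locally we can normalize the family holomorphically. The coefficients of $\psi$ are then holomorphic functions of the parameters by (F1).
\end{proof}

For a complexification $\sM$, let $\sM^\circ$ denote the set of points at which a reduced local equation is non-degenerate.

\begin{corollary}\label{cor:continuation}
	Let $\sM$ be a complexification of a strongly pseudoconvex hypersurface $M$. If a non-empty open subset of $M$ is logarithmically flat, then $\sM$ is flat at every point of $\sM^\circ$.
\end{corollary}
\begin{proof}
An open piece of $M$ is totally real of dimension $2n-1$ in $X\times\overline X$, so it is not contained in any proper analytic subset of $\sM$. In particular it meets the smooth locus of $\sM$, and the points of intersection lie in $\sM^\circ$. Since $\sM$ is irreducible, $\sM^\circ$ is a connected manifold. The flat points form an analytic subset of $\sM^\circ$ by Corollary~\ref{cor:families}. This subset contains an open piece of $M$, and so it is all of $\sM^\circ$.
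\end{proof}

\section{Branch points of the Gauss maps}\label{sec:branch}
\subsection{Kashiwara's equations}
Let $r(z,\bar z)$ be a real-analytic defining function of a strongly pseudoconvex hypersurface, and fix a point of the hypersurface. Let $\sC$ be the space of germs $\varphi\,r^{-l}+\psi\log r$ with $\varphi,\psi$ holomorphic in $(x,y)$ and $l\geq0$, taken modulo holomorphic germs. Let $\sE_x$ be the ring of microdifferential operators in $x$ at the covector $\partial_xr$, and define $\sE_y$ in the same way. These rings have no zero divisors, and they have commuting actions on $\sC$. We write $A^*$ for the formal adjoint of $A$. The following results are due to Kashiwara \cite{Ka77}, see also \cite{BM86,HK97}.
\begin{itemize}
	\item[(K1)] The map $\sE_x\to\sC$, $A\mapsto A\log r$, is bijective.
	\item[(K2)] The singularity of the Bergman kernel is a non-zero element $K\in\sC$. If $A\log r=B\log r$ with $A\in\sE_x$ and $B\in\sE_y$, then $A^*K=B^*K$.
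\end{itemize}
It follows from (K1) that a non-zero element of $\sE_x$ annihilates no non-zero element of $\sC$.

\subsection{The model hypersurfaces}
For an integer $m\geq3$, put
\begin{align}\label{eq:model}
	r_m:=x_n+y_n-\sum_{k=2}^{n-1}x_ky_k-u^m,\qquad u:=x_1+y_1.
\end{align}
This is a real polynomial, and $\{r_m(z,\bar z)>0\}$ is strongly pseudoconvex at the boundary points with $u>0$.

\begin{proposition}\label{prop:model}
	The germ of $r_m$ at a real zero with $u>0$ is not flat.
\end{proposition}

The proof uses the following theorem of Harris and Sibuya \cite{HS85}. Let $k$ be a differential field of characteristic zero, and let $f$ be a non-zero element of a differential extension field. If both $f$ and $1/f$ satisfy non-trivial homogeneous linear differential equations over $k$, then $f'/f$ is algebraic over $k$.

For an element $S$ of a differential field, define
\[
	S_{[0]}:=1,\qquad S_{[i+1]}:=S\,S_{[i]}+S_{[i]}'.
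\]
Thus $f'=Sf$ implies $f^{(i)}=S_{[i]}f$.

\begin{lemma}\label{lem:Airy}
	Let $m\geq3$ and $c\in\CC^*$. No algebraic function $T(\sigma)$ satisfies $T_{[m-1]}=c\,\sigma$.
\end{lemma}
\begin{proof}
Suppose that $T$ is such a function. Locally, $f=\exp\int T$ solves $f^{(m-1)}=c\,\sigma f$. This equation has no finite singular points, so $f$ is entire. Hence $T=f'/f$ is single valued, and therefore rational. Let $l$ be its order of growth at infinity. If $l<0$, then $T_{[m-1]}$ tends to zero at infinity. If $l\geq0$, then $T_{[m-1]}$ has order of growth $l(m-1)$, which is different from $1$. Both cases are impossible.
\end{proof}

We now fix a real zero of $r_m$ with $u>0$, and write $\sigma=\partial_{x_1}$ and $\tau=\partial_{x_n}$. Let $\FF$ be the field of formal series $\sum_{j\geq j_0}s_j(\sigma/\tau)\,\tau^{-j}$, where the $s_j$ are meromorphic germs at the value of $\sigma/\tau$ on the covector $\partial_xr_m$. With the derivation $\partial/\partial\sigma$, it is a differential extension of $\CC(\sigma,\tau)$. An operator in $\sE_x$ whose symbol depends only on $\sigma$ and $\tau$ is identified with an element $S$ of $\FF$. For such an operator,
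\[
	S^*(\sigma,\tau)=S(-\sigma,-\tau),\qquad uS=Su-S'.
\]
By induction, the second formula shows that for $Z\in\sC$,
\begin{align}\label{eq:powers}
	-uZ=SZ\quad\Longrightarrow\quad(-u)^iZ=S_{[i]}Z.
\end{align}

\begin{lemma}\label{lem:symbol}
	There is an operator $T\in\sE_x$, with symbol in $\FF$, such that
	\[
		uK=TK\qquad\text{and}\qquad m\tau\,T_{[m-1]}+\sigma=0.
	\]
\end{lemma}
\begin{proof}
By (K1), $-u\log r_m=S\log r_m$ for a unique $S\in\sE_x$. The vector fields
\begin{align}\label{eq:fields}
	\partial_{x_1}-\partial_{y_1},\quad \partial_{x_n}-\partial_{y_n},\quad
	\partial_{x_k}+y_k\partial_{y_n},\quad x_k\partial_{x_n}+\partial_{y_k},
\end{align}
where $2\leq k\leq n-1$, annihilate $r_m$ and $u$. Each of them is the sum of a field $V_x$ in $x$ and a field $V_y$ in $y$. Applying it to the equation for $S$ gives $[V_x,S]\log r_m=0$, and hence $[V_x,S]=0$. Thus $S$ commutes with all $\partial_{x_j}$ and with the operators $x_k\partial_{x_n}$, so its symbol depends only on $\sigma$ and $\tau$.

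Since $(x_1+S)\log r_m=-y_1\log r_m$, property (K2) gives $uK=TK$ with $T:=-S^*$. The operator
\[
	D:=\sigma+m\tau u^{m-1}
\]
annihilates every function of $r_m$. Applied to $\log r_m$, together with \eqref{eq:powers}, it yields
\[
	\sigma+(-1)^{m-1}m\tau\,S_{[m-1]}=0.
\]
The involution $*$ of $\FF$ changes the sign of the derivation, so $(S_{[i]})^*=(-1)^iT_{[i]}$. Applying $*$ to the last equation gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Suppose that the germ is flat, so that $K$ has no logarithmic part. The $2n-2$ fields \eqref{eq:fields} are divergence free, so they annihilate $K$ by (K2). They span the tangent spaces to the fibers of $(r_m,u)$. Therefore
\[
	K=\sum_{j=1}^{n+1}c_j(u)\,r_m^{-j}
\]
with holomorphic germs $c_j$. Next consider the Euler field
\[
	E=\sum_{j=1}^nw_j(x_j\partial_{x_j}+y_j\partial_{y_j}),\qquad w=(\tfrac1m,\tfrac12,\dots,\tfrac12,1).
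\]
We have $Er_m=r_m$ and $Eu=u/m$. In particular $E\log r_m=0$ in $\sC$, and (K2) gives $(E+n+\frac2m)K=0$. It follows that $c_j$ is a constant multiple of $u^{m(j-n)-2}$. Hence
\[
	K=b(u,\tau)\,r_m^{-1}\qquad\text{with}\qquad 0\neq b\in\CC[u,u^{-1},\tau].
\]
Since $Dr_m^{-1}=0$ and $[D,b]=\partial_ub$, the non-zero operator $bD-\partial_ub$ annihilates $K$. After multiplying by a power of $u$ and reordering, we obtain polynomials $a_i\in\CC[\sigma,\tau]$, not all zero, with $\sum_ia_i\,(-u)^iK=0$. Now $-uK=-TK$ by Lemma~\ref{lem:symbol}, so \eqref{eq:powers} gives
\begin{align}\label{eq:reciprocal}
	\sum_ia_i\,(-T)_{[i]}=0.
\end{align}

Adjoin to $\FF$ a non-zero element $f$ with $f'=Tf$. By Lemma~\ref{lem:symbol} and \eqref{eq:reciprocal},
\[
	m\tau f^{(m-1)}+\sigma f=0,\qquad \sum_ia_i\,(1/f)^{(i)}=0.
\]
The theorem of Harris and Sibuya shows that $T$ is algebraic over $\CC(\sigma,\tau)$. Fixing a general complex value of $\tau$, we obtain an algebraic function of $\sigma$ with $T_{[m-1]}=-\sigma/(m\tau)$. This contradicts Lemma~\ref{lem:Airy}.
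\end{proof}

\subsection{Normal form at a branch point}
We next show that the models \eqref{eq:model} occur as leading terms near any finite branch point.

\begin{proposition}\label{prop:normalform}
	Suppose that a complexification $\sM$ of a strongly pseudoconvex hypersurface has a finite branch point. Then there are an integer $m\geq3$ and a smooth point of $\sM$ at which the equation of $\sM$ is equivalent to
	\[
		r_m+(\text{terms of weight}>1).
	\]
	Here both $x$ and $y$ have the weights $(\frac1m,\frac12,\dots,\frac12,1)$.
\end{proposition}
\begin{proof}
Near the given point, both Gauss maps have finite fibers. Let $R$ be a local component of the divisor $\{J=0\}\subseteq\sM$, and take a general point of $R$ as the origin. There $R$ is smooth, with reduced equation $j=0$, the maps $\gamma_1|_R$ and $\gamma_2|_R$ are immersions, and
\begin{align}\label{eq:Jorder}
	J=(\text{unit})\cdot j^{m-2}\qquad\text{for some } m\geq3.
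\end{align}
The kernels of $d\gamma_1$ and $d\gamma_2$ are thus lines transversal to $R$.

Choose coordinates with $\partial_xr=dx_n$ and $\partial_yr=dy_n$ at the origin, and write $\sM$ as $x_n=\Theta(x',y)$. Replacing $x_n$ by $x_n-\Theta(x',0)$ and $y_n$ by $-\Theta(0,y)$, we may take
\[
	r=x_n+y_n-F(x',y),\qquad F(0,y)=F(x',0)=0.
\]
The matrix $\partial_{x'}\partial_{y'}F$ has corank one at the origin. In the rest of the proof, $k$ runs from $2$ to $n-1$. After linear changes of $x'$ and $y'$, the quadratic part of $F(x',y',0)$ is $\sum_kx_ky_k$. We first take $\partial_{y_k}F(x',0)$ as the new coordinate $x_k$, and then $\partial_{x_k}F(0,y',0)$ as the new coordinate $y_k$. Both changes are tangent to the identity. Afterwards $F-\sum_kx_ky_k$ contains no monomials of the form $(x')^\nu y_k$ or $x_k(y')^\nu$. In the coordinates $(x',y)$ on $\sM$, the two kernels are spanned by $\partial_{y_1}$ and $\partial_{x_1}$. Therefore
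\[
	\alpha:=\partial_{x_1}j(0)\neq0,\qquad \beta:=\partial_{y_1}j(0)\neq0.
\]

Give $x$ and $y$ the weights $(\delta,\frac12,\dots,\frac12,1)$ with $0<\delta\leq\frac13$. A monomial of $F-\sum_kx_ky_k$ has weight greater than one if it contains $y_n$, or if it has degree at least two in the variables $x_k,y_k$. The remaining monomials have the form
\begin{align}\label{eq:monomials}
	x_1^ay_1^b\ \ (a+b\geq3),\qquad x_1^ay_1^bx_k,\qquad x_1^ay_1^by_k,
\end{align}
with $a,b\geq1$. For $\delta=\frac13$ all of these have weight at least one. Let $\delta$ be the smallest number in $[\frac1m,\frac13]$ for which every monomial of $F$ has weight at least one. The part of $F$ of weight one is
\[
	F^0=\sum_kx_ky_k+c+\sum_k(x_kb_k+y_ka_k),
\]
where $a_k$, $b_k$ and $c$ are polynomials in $(x_1,y_1)$ divisible by $x_1y_1$. Applying the transformation rule for $J$ to the weighted dilations shows that $J$ has no terms of weight less than $1-2\delta$. Up to sign, its part of weight $1-2\delta$ is
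\begin{align*}
	J^0&:=\det\partial_{x'}\partial_{y'}F^0\\
	&=\partial_{x_1}\partial_{y_1}c+\sum_k\bigl(x_k\,\partial_{x_1}\partial_{y_1}b_k+y_k\,\partial_{x_1}\partial_{y_1}a_k-\partial_{x_1}a_k\,\partial_{y_1}b_k\bigr).
\end{align*}
On the other hand, by \eqref{eq:Jorder}, the part of $J$ of lowest weight is a non-zero multiple of $(\alpha x_1+\beta y_1)^{m-2}$. Its weight $(m-2)\delta$ is at least $1-2\delta$, with equality exactly for $\delta=\frac1m$. In every case $J^0$ is independent of $x_k$ and $y_k$, and this forces $a_k=b_k=0$.

If $\delta>\frac1m$, then $J^0=0$, and so $c=0$ as well. No monomial of $F$ of the form \eqref{eq:monomials} then has weight one, so $\delta$ can be decreased slightly. This contradicts its choice. Hence $\delta=\frac1m$, and $\partial_{x_1}\partial_{y_1}c$ is a non-zero multiple of $(\alpha x_1+\beta y_1)^{m-2}$. After rescaling $x_1$ and $y_1$ we have
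\[
	c=(x_1+y_1)^m-x_1^m-y_1^m.
\]
It remains to absorb $x_1^m$ into $x_n$ and $y_1^m$ into $y_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Suppose that a non-empty open subset of $M$ is logarithmically flat. By Corollary~\ref{cor:continuation}, $\sM$ is flat at all points of $\sM^\circ$. Let $r$ be the local equation given by Proposition~\ref{prop:normalform}. For $\epsilon\in\CC^*$, put
\[
	\Lambda_\epsilon x=(\epsilon^2x_1,\epsilon^mx_2,\dots,\epsilon^mx_{n-1},\epsilon^{2m}x_n),\qquad
	r^\epsilon(x,y)=\epsilon^{-2m}\,r(\Lambda_\epsilon x,\Lambda_\epsilon y).
\]
On every bounded set this family extends holomorphically to $\epsilon=0$, with $r^0=r_m$. Choose a real zero $o$ of $r_m$ with $u>0$. By the implicit function theorem, there are zeros $o_\epsilon$ of $r^\epsilon$ which depend holomorphically on small $\epsilon$, with $o_0=o$. The germs of $r^\epsilon$ at these points are non-degenerate. For $\epsilon\neq0$ they are equivalent to germs of $r$ at points of $\sM^\circ$, so they are flat. By Corollary~\ref{cor:families}, the germ of $r_m$ at $o$ is flat too. This contradicts Proposition~\ref{prop:model}.\qed

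\begin{remark}\label{rmk:onesided}
	It is not enough that one of the two Gauss maps be finite. The hypersurface $|z_1|^4+|z_2|^2+\cdots+|z_n|^2=1$ is spherical where $z_1\neq0$. On its complexification, $\gamma_2$ is finite and branched at a general point of the divisor $x_1=0$, while $\gamma_1$ contracts this divisor.
\end{remark}

\section{Algebraic boundaries}\label{sec:algebraic}
Throughout this section, $n\geq3$.

\subsection{Pluriharmonic deformations of the sphere}
Let $P$, $\rho$ and $\Omega$ be as in Theorem~\ref{thm:A}, and assume that $d:=\deg P\geq2$. A translation preserves the form of $\rho$ and the degree of $P$. We may therefore assume that the minimum of $\rho$ on $\overline\Omega$ is attained at the origin, so that
\begin{align}\label{eq:origin}
	\nabla P(0)=0,\qquad \rho(0)<0.
\end{align}
Put $p=\nabla P$ and $q=\nabla\bar P$, and let $P_d$ be the leading form of $P$. The polarization of $\rho$ and its derivatives are
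\begin{gather*}
	r(x,y)=x\cdot y+P(x)+\bar P(y),\\
	\xi:=\partial_xr=y+p(x),\qquad \eta:=\partial_yr=x+q(y).
\end{gather*}
Since $\partial_x\partial_yr$ is the identity matrix, $J[r]=-\xi\cdot\eta$. Define
\[
	\sM:=\{r=0\},\qquad \sR:=\{r=0,\ \xi\cdot\eta=0\},\qquad h(x):=r(x,-p(x)).
\]
By \eqref{eq:origin} we have $h(0)<0$, so $h$ is not the zero polynomial.

If $d=2$, then $p(x)=Ax$ for a non-zero symmetric matrix $A$. Since $\Omega$ is bounded, the form $|z|^2+\RE z^tAz$ is positive definite, which means that $\|A\|<1$. In this case $I-\bar AA$ is invertible, and
\begin{align}\label{eq:quadratic}
	x+q(-p(x))=(I-\bar AA)x,\qquad h(x)=\rho(0)-\tfrac12\,x^tA(I-\bar AA)x.
\end{align}

\begin{lemma}\label{lem:nonempty}
	The polynomial $r$ is irreducible, and $\sR$ is not empty.
\end{lemma}
\begin{proof}
Let $d=2$. The quadratic part of $r$ has rank at least $n\geq3$, so $r$ is irreducible. By \eqref{eq:quadratic}, $h$ is not constant. If $h(x)=0$, then $(x,-p(x))\in\sR$.

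Now let $d\geq3$. Two non-constant polynomials on $\CC^{2n}$ with coprime leading forms have a non-empty common zero set of dimension $2n-2$. Indeed, their projective closures meet in this dimension, and the part of the intersection at infinity has smaller dimension.

The leading form of $r$ is $P_d(x)+\bar P_d(y)$. It is square free, since a repeated factor would divide both a non-zero polynomial in $x$ and a non-zero polynomial in $y$. If $r$ were a product of two non-constant factors, their leading forms would be coprime, and $dr$ would vanish on a set of dimension $2n-2$. But $\{\xi=0\}$ has dimension $n<2n-2$. Hence $r$ is irreducible.

The leading form of $\xi\cdot\eta$ is $\nabla P_d(x)\cdot\nabla\bar P_d(y)$, which is non-zero as one sees by setting $y=\bar x$. This form is homogeneous in $x$ and in $y$ separately, and so are its factors. A common factor with $P_d(x)+\bar P_d(y)$ would therefore divide each of the two summands, and must be constant. Thus $r$ and $\xi\cdot\eta$ have a common zero.
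\end{proof}

\begin{lemma}\label{lem:vertical}
	The function $h(x)$ does not vanish identically on any irreducible component of $\sR$.
\end{lemma}
\begin{proof}
Suppose that a component $R$ lies in $B\times\CC^n$, where $B$ is an irreducible component of $\{h=0\}$. We have $\dim R\geq2n-2$, and the fiber of $R$ over $x$ lies in the hypersurface $Q_x:=\{y\,|\,r(x,y)=0\}$. Hence $\dim R=2n-2$, and the general fiber has dimension $n-1$.

The set $\{\eta=0\}$ has dimension $n<2n-2$. At a general point $(x,y)\in R$, the hypersurface $Q_x$ is therefore smooth and agrees locally with the fiber of $R$. The equation $\xi\cdot\eta=0$ says that the radial vector field with center $-p(x)$ is tangent to $Q_x$ near $y$. So the line $y+\CC\,\xi$ is contained in $Q_x$, and consequently $\bar P_d(\xi)=0$. By dimension, in the coordinates $(x,\xi)$ we have
\[
	R=B\times\{g=0\}
\]
for an irreducible factor $g$ of $\bar P_d$. Put $a=-p(x)$, and expand
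\begin{align}\label{eq:Taylor}
	r(x,a+\xi)=h(x)+(x+q(a))\cdot\xi+\sum_{k=2}^dG_k(a;\xi),
\end{align}
where $G_k(a;\cdot)$ is the homogeneous Taylor term of degree $k$ of $\bar P$ at $a$. For every $x\in B$, each term of \eqref{eq:Taylor} is divisible by the homogeneous polynomial $g(\xi)$. We distinguish two cases.

Suppose first that $\deg g\geq2$. Then $x=-q(a)$ on $B$. The map $x\mapsto a$ is thus an immersion on the smooth locus of $B$, and the image of its differential at each point is a hyperplane. As $g$ is not a power of a linear form, this hyperplane contains a vector $v$ with $\partial_vg\neq0$. We claim that $g^{k-1}$ divides $G_k(a;\cdot)$ for all $x\in B$ and $k\geq2$. For $k=2$ this has been shown. Assume it for $k$, and differentiate along $B$. This shows that $g^{k-1}$ divides $\partial_vG_{k+1}(a;\cdot)$, where $\partial_v$ acts on $\xi$. Since $g$ divides $G_{k+1}(a;\cdot)$ and does not divide $\partial_vg$, it follows that $g^k$ divides $G_{k+1}(a;\cdot)$, as claimed. For $k=d$ we have $G_d=\bar P_d$, so $2(d-1)\leq d$, and $d=2$. But then \eqref{eq:quadratic} gives $(I-\bar AA)x=0$ on $B$, which is impossible.

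Suppose now that $\deg g=1$. After a unitary change of coordinates, $g=\xi_1$. For $x\in B$, the polynomial $r(x,\cdot)$ vanishes on the hyperplane $y_1=s$, where $s:=-p_1(x)$. Differentiating it with respect to $y_j$ for $j\geq2$ gives
\[
	x_j=-\beta_j(s),\qquad\text{where}\quad\beta_j(s):=q_j(s,0,\dots,0).
\]
The map $(x_1,s)\colon B\to\CC^2$ is therefore injective. Since $\dim B\geq2$, its image is dense. We obtain the polynomial identity
\[
	r\bigl((x_1,-\beta_2(y_1),\dots,-\beta_n(y_1)),y\bigr)=0\qquad(x_1\in\CC,\ y\in\CC^n).
\]
At $x_1=0$ and $y=0$ it reads $r(0,0)=0$, because $q(0)=0$. This contradicts \eqref{eq:origin}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The Bergman kernel of a ball is rational, so (3) implies (2). That (2) implies (1) was observed in \cite{EXX20}. Along a general real line through a boundary point, an algebraic kernel has a Puiseux expansion. This expansion contains no logarithms, so $\psi$ vanishes to infinite order at the point.

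Assume (1), and suppose that $\deg P\geq2$. By Lemma~\ref{lem:nonempty}, $\sM$ is a complexification of $\partial\Omega$, and $\sR$ is not empty. The involution $(x,y)\mapsto(\bar y,\bar x)$ preserves $\sR$, so Lemma~\ref{lem:vertical} holds for $\bar h(y)$ as well. Hence there is a point $(x,y)\in\sR$ with
\[
	h(x)\neq0,\qquad\bar h(y)\neq0.
\]
Since $r(x,y)=0$ and $r(x,-p(x))\neq0$, we have $\xi\neq0$. The fiber of $\gamma_1$ through $(x,y)$ consists of zeros of $r(x,\cdot)$ on the line $-p(x)+\CC\,\xi$. This polynomial does not vanish at $-p(x)$, so the fiber is finite. In the same way, $\eta\neq0$ and the fiber of $\gamma_2$ is finite. As $J[r]=0$ on $\sR$, the point $(x,y)$ is a finite branch point. By Theorem~\ref{thm:B}, this contradicts (1).\qed

\subsection{Proof of Theorem~\ref{thm:C}}
We realize $\overline X$ as the conjugate hypersurface in $\PP^{n+1}$, and put
\[
	\langle x,y\rangle=x_0y_0-\sum_{j=1}^{n+1}x_jy_j,\qquad
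	\sM=\{(x,y)\in X\times\overline X\,|\,\langle x,y\rangle=0\}.
\]
The fibers $Q_x\subseteq\overline X$ and $Q_y\subseteq X$ of $\sM$ are hyperplane sections. For $x\in X$, let $x^*\in\PP^{n+1}$ be the point for which $\langle\cdot,x^*\rangle=0$ is the tangent hyperplane to $X$ at $x$. Define $y^*$ for $y\in\overline X$ in the same way.

Since $X$ is smooth and non-linear, the map $x\mapsto x^*$ is finite, and it is birational onto a hypersurface of degree $d(d-1)^n>d$. The same holds for $y\mapsto y^*$. In particular, every hyperplane section has only isolated singularities. As it has dimension at least two, it is reduced and irreducible. So $\sM$ is irreducible, and it is a complexification of $M$.

At a point $(x,y)\in\sM$, the derivative $\partial_xr$ of the local equation vanishes exactly when $y=x^*$. The restriction of $\gamma_1$ to $Q_x$ is the linear projection from $x^*$. The symmetric statements hold for $\gamma_2$. By the degree formula, a general $x\in X$ satisfies $x^*\notin\overline X$ and is not of the form $y^*$. Then $Q_x$ is smooth, and $\gamma_1\colon Q_x\to\PP^{n-1}$ is a finite morphism of degree $d$, so it is ramified along a non-empty divisor. We thus find an irreducible divisor $R\subseteq\sM$ such that, at a general point of $R$, both Gauss maps are defined, $\gamma_1$ is finite, and $J=0$. If $y^*\notin X$ at this point, then $\gamma_2$ is finite there as well, and Theorem~\ref{thm:B} applies.

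Otherwise $R$ is the union of the fibers $Q_y$ over an irreducible divisor $B\subseteq\overline X$, and $y^*\in X$ for $y\in B$. For general $y\in B$, the projection of $Q_y$ from $y^*$ has everywhere degenerate differential, so $Q_y$ is a cone with vertex $y^*$. Its multiplicity at the vertex is $d\geq3$. Hence it is the tangent hyperplane section of $X$ at $y^*$, and the second fundamental form of $X$ vanishes at $y^*$. These points fill a dense subset of a divisor in $X$. The differential of $x\mapsto x^*$ vanishes along that divisor, which contradicts the finiteness of this map.\qed

\begin{remark}
	Some assumption on $X$ is necessary. The cone $z_1^2+\cdots+z_{n+1}^2=0$ meets the unit sphere in a circle bundle over the quadric, and this circle bundle is logarithmically flat by \cite{EZ10}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BP91} E. Bedford and S. Pinchuk, \emph{Domains in $\CC^{n+1}$ with noncompact automorphism group}, J. Geom. Anal. \textbf{1} (1991), 165--191.

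\bibitem{BM86} L. Boutet de Monvel, \emph{Compl\'ement sur le noyau de Bergman}, S\'eminaire sur les \'equations aux d\'eriv\'ees partielles 1985--1986, Exp.\ 20, \'Ecole Polytechnique.

\bibitem{BM88} L. Boutet de Monvel, \emph{Le noyau de Bergman en dimension 2}, S\'eminaire sur les \'equations aux d\'eriv\'ees partielles 1987--1988, Exp.\ 22, \'Ecole Polytechnique.

\bibitem{EXX20} P. Ebenfelt, M. Xiao and H. Xu, \emph{Algebraicity of the Bergman kernel}, arXiv:2007.00234.

\bibitem{EZ10} M. Engli\v{s} and G. Zhang, \emph{Ramadanov conjecture and line bundles over compact Hermitian symmetric spaces}, Math. Z. \textbf{264} (2010), 901--912.

\bibitem{Fe74} C. Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. \textbf{26} (1974), 1--65.

\bibitem{Fe79} C. Fefferman, \emph{Parabolic invariant theory in complex analysis}, Adv. Math. \textbf{31} (1979), 131--262.

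\bibitem{Gr87} C. R. Graham, \emph{Scalar boundary invariants and the Bergman kernel}, Complex Analysis II, Lecture Notes in Math. 1276, Springer, 1987, 108--135.

\bibitem{HS85} W. A. Harris and Y. Sibuya, \emph{The reciprocals of solutions of linear ordinary differential equations}, Adv. Math. \textbf{58} (1985), 119--132.

\bibitem{Hi93} K. Hirachi, \emph{The second variation of the Bergman kernel of ellipsoids}, Osaka J. Math. \textbf{30} (1993), 457--473.

\bibitem{HK97} K. Hirachi and G. Komatsu, \emph{Invariant theory of the Bergman kernel}, CR-Geometry and Overdetermined Systems, Adv. Stud. Pure Math. 25, 1997, 167--220.

\bibitem{Ka77} M. Kashiwara, \emph{Analyse micro-locale du noyau de Bergman}, S\'eminaire Goulaouic--Schwartz 1976--1977, Exp.\ 8, \'Ecole Polytechnique.

\bibitem{LPZ26} A. Loi, M. Palmieri and F. Zuddas, \emph{The Szeg\H{o} log-term and local rigidity of K\"ahler--Einstein polarizations of compact Hermitian symmetric spaces}, arXiv:2611.12708.

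\bibitem{LS26} Z. Lu and Y. Shi, \emph{Local rigidity of Bergman logarithmic flatness on compact Hermitian symmetric spaces}, arXiv:2611.14507.

\bibitem{LT04} Z. Lu and G. Tian, \emph{The log term of the Szeg\H{o} kernel}, Duke Math. J. \textbf{125} (2004), 351--387.

\bibitem{Ra81} I. P. Ramadanov, \emph{A characterization of the balls in $\CC^n$ by means of the Bergman kernel}, C. R. Acad. Bulgare Sci. \textbf{34} (1981), 927--929.

\bibitem{We78} S. M. Webster, \emph{On the reflection principle in several complex variables}, Proc. Amer. Math. Soc. \textbf{71} (1978), 26--28.

\bibitem{We98} S. M. Webster, \emph{Real ellipsoids and double valued reflection in complex space}, Amer. J. Math. \textbf{120} (1998), 757--809.
\end{thebibliography}

\end{document}
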